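\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,latexsym,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\la{\langle}\def\ra{\rangle}
\def\P{\mathbb{P}}\def\VV{\mathbb{V}}\def\EE{\mathbb{E}}
\def\eps{\varepsilon}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$\medskip}}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}
\title{\bf Two-point estimates for continuous time random walks on graphs without a growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how large the transition probability between two vertices of a weighted graph can be when the return probabilities at these vertices obey given doubling bounds. The answer is a Gaussian in which an explicit length is subtracted from the adapted distance. It follows that the exponential growth condition in Chen's two-point theorem cannot be dropped in general, and that his time constant, of order $1/\delta$, can be replaced by a power of $1/\log\delta$, whose critical exponent we find. For a regular subexponential $\varphi$, the heat kernel bound $1/\varphi(t)$ at two vertices implies a Gaussian bound uniformly over all graphs if and only if $\int_0^1 t\,dt/\varphi(t)<\infty$. Thus four is the critical dimension.
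\end{abstract}
\noindent{\bf MR subject classification:} 60J27, 35K08

\section{Introduction}
Consider a connected, locally finite graph $\Gamma=(\VV,\EE)$ with symmetric weights $\mu_{xy}\ge0$, positive exactly on the edges, and with vertex weights $\nu_x>0$. Let $X$ be the minimal continuous time random walk generated by
$$\mathscr Lw(x)=\frac1{\nu_x}\sum_y\mu_{xy}(w(y)-w(x)).$$
Explosion is allowed. We use the two symmetric kernels
$$p_t(x,y)=\nu_y^{-1}\P_x(X_t=y),\qquad q_t(x,y)=(\nu_x/\nu_y)^{1/2}\,\P_x(X_t=y).$$
Distances are measured in an adapted metric, that is, a metric $d_\nu$ with
\begin{equation}\label{e:adapted}
\sum_y\mu_{xy}d_\nu(x,y)^2\le\nu_x\ \text{ for all }x,\qquad d_\nu(x,y)\le1\ \text{ for }x\sim y.
\end{equation}

Take two vertices $x_1,x_2$, write $d=d_\nu(x_1,x_2)$, and suppose that
\begin{equation}\label{e:diag}
\P_{x_i}(X_s=x_i)\le\frac1{f_i(s)}\qquad\text{for }s>0,\ i=1,2,
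\end{equation}
where $f_1,f_2$ are positive and non-decreasing on $(0,\infty)$. The Cauchy--Schwarz inequality gives $q_t(x_1,x_2)\le(f_1(t)f_2(t))^{-1/2}$. One wants to know how this improves with $d$, and in particular whether
\begin{equation}\label{e:gauss}
q_t(x_1,x_2)\le\frac{C_*}{\sqrt{f_1(\alpha t)f_2(\alpha t)}}\exp\Big(-\theta\frac{d^2}t\Big)\qquad\text{for }t\ge d.
\end{equation}
Following Grigor'yan \cite{Gr}, call a non-decreasing $f$ {\em $(A,\gamma)$-regular}, where $A\ge1$ and $\gamma>1$, if $f(\gamma s)/f(s)\le Af(\gamma t)/f(t)$ for $0<s<t$. Chen \cite[Theorem 1.1]{Ch} proved (\ref{e:gauss}) for $(A,\gamma)$-regular functions which, for some $\delta\ge1$, satisfy the growth condition
\begin{equation}\label{e:growth}
f_i(s)\le Ae^{\delta s}\qquad\text{for all }s>0.
\end{equation}
His constants are $\theta=10^{-7}$, $\alpha=\min\{(2\gamma)^{-1},(64\delta)^{-1}\}$ and $C_*=C_*(A,\gamma)$. On any given graph (\ref{e:growth}) holds once $\delta$ exceeds the jump rates at $x_1$ and $x_2$, so the role of the condition is to make the constants uniform. We find the best estimate that holds without it.

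For $t>0$ and $r\in\mathbb R$ put
$$\zeta(t,r)=\sup_{a\ge0}\{ar-t(\cosh a-1)\}.$$
This is zero for $r\le0$, and equals $r\arsinh(r/t)-\sqrt{t^2+r^2}+t$ for $r\ge0$. Given an integer $N\ge3$, we call a positive non-decreasing $f$ {\em $N$-doubling} if $f(2s)\le2^Nf(s)$ for all $s>0$. For such $f$ define
\begin{equation}\label{e:rec}
\Phi(y)=\frac18\int_0^1s\min\Big\{y,\frac1{f(Ns)}\Big\}\,ds,\qquad y_0=1,\quad y_{k+1}=\Phi(y_k),
\end{equation}
and
$$D_N(f)=\min\{k\ge0:\ y_k\le1/f(N)\}.$$
This number is finite because $y_{k+1}\le y_k/16$.

\begin{thm}\label{t:upper}
There is an absolute constant $C_0$ with the following property. If (\ref{e:diag}) holds and $f_i$ is $N_i$-doubling for $i=1,2$, then for all $t>0$,
$$q_t(x_1,x_2)\le\frac{16}{\sqrt{f_1(t)f_2(t)}}\exp\big(-\zeta(t,d-R_1-R_2)\big),$$
where $R_i=D_{N_i}(f_i)+C_0(N_i+\sqrt{N_it})$.
\end{thm}

The estimate is sharp for each pair of functions separately.

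\begin{thm}\label{t:lower}
There is an absolute constant $C_1$ with the following property. Let $f_1,f_2$ be $N$-doubling with $f_i(0+)=0$. Let $d>0$, $\eps\ge0$ and $r=(d-D_N(f_1)-D_N(f_2))_+$. Suppose that $t\ge r\vee C_1N$ and $f_i(t)\ge1$. Then some weighted graph with an adapted metric has vertices $x_1,x_2$ at distance $d$ such that $\P_{x_i}(X_s=x_i)\le e^{-\eps s}/f_i(s)$ for all $s>0$, and
$$q_t(x_1,x_2)\ge\frac{e^{-\eps t}}{\sqrt{f_1(t)f_2(t)}}\exp\big(-\zeta(t,r+C_1\sqrt{Nt})\big).$$
If $f_1=f_2$, one can take $\nu_{x_1}=\nu_{x_2}$.
\end{thm}

Taking $\eps=0$, we see that in this range the supremum of $\sqrt{f_1(t)f_2(t)}\,q_t(x_1,x_2)$ over all graphs satisfying (\ref{e:diag}) lies between $e^{-\zeta(t,r+C\sqrt{Nt})}$ and $16e^{-\zeta(t,r-C\sqrt{Nt})}$.

The two-point method is due to Grigor'yan \cite{Gr}, who needed no growth condition on manifolds; Coulhon and Sikora \cite{CS} gave a complex-analytic approach. Coulhon, Grigor'yan and Zucca \cite{CGZ} treated discrete time walks. Folz \cite{Fo} treated continuous time walks, with a growth condition and a lower bound on $\nu$, and Chen \cite{Ch} removed the latter. The survey \cite{Ro1} records Chen's theorem as the most recent result of this kind. The function $\zeta$ comes from Davies \cite{Da} and Pang \cite{Pa}, and Bauer, Hua and Yau \cite{BHY} proved $q_t(x_1,x_2)\le e^{-\zeta(t,d)}$ for adapted metrics. Keller and Rose \cite{KR} combined $\zeta$ with on-diagonal decay, assuming Sobolev inequalities and volume doubling on large balls. Their bounds contain degree-dependent errors, which Rose \cite{Ro2} avoids by averaging the semigroup. Here the only hypothesis is (\ref{e:diag}), and the main point is the length $D_N(f)$, which has no counterpart on manifolds.

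\begin{example}\label{x:power}
The bound $p_s(x,x)\le s^{-n}$ corresponds to $f(s)=s^n/\nu_x$, and to dimension $2n$. Fix $n>0$ and $N=\lceil n\rceil\vee3$. As $\nu_x\to0$,
$$D_N(f)=O(1)+\begin{cases}0&\text{if }n<2,\\ \log^*(1/\nu_x)&\text{if }n=2,\\ \log\log(1/\nu_x)\big/\log\frac n{n-2}&\text{if }n>2.\end{cases}$$
Here $\log^*Y$ is the number of logarithms needed to bring $Y$ down to at most $1$.
\end{example}

We next return to Chen's hypotheses. For $0<a\le\arsinh1=0.881\ldots$ put $\theta(a)=1+a-\cosh a$. This function increases from $0$ to $\zeta(1,1)=0.467\ldots$

\begin{thm}\label{t:delta}
Let $0<a\le\arsinh1$, $0<\theta<\theta(a)$, $\eta>0$ and $\delta\ge e$. Suppose that $f_1,f_2$ are $(A,\gamma)$-regular and satisfy (\ref{e:diag}) and (\ref{e:growth}), and put $p=\log A/\log\gamma$. There are $c,C>0$, depending only on $A,\gamma,a,\theta,\eta$, such that (\ref{e:gauss}) holds with each of the choices
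\begin{enumerate}
\item[\rm(i)] $\alpha=c(\log\delta)^{-ad/t}$ and $C_*=C(\log\delta)^{pad/t}$;
\item[\rm(ii)] $\alpha=c\delta^{-\eta}$ and $C_*=C$.
\end{enumerate}
In particular, $\alpha$ and $C_*$ can be taken independent of $\delta$ in the range $t\ge d\,(1\vee\log\log\delta)$.

Conversely, already for $A=1$, assertion {\rm(i)} is false if $\theta>\theta(a)$. Moreover, for no $\theta>0$ can $\log\log\delta$ in the last range be replaced by $o(\log\log\delta)$.
\end{thm}

Finally, we decide when the manifold theorem carries over to graphs with no restriction on the weights.

\begin{thm}\label{t:test}
Let $\varphi$ be $(A,\gamma)$-regular, with $\log\varphi(s)=o(s)$ as $s\to\infty$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] There are $C,\alpha,\theta>0$, depending only on $\varphi$, such that on every weighted graph the bounds $p_s(x_i,x_i)\le1/\varphi(s)$, $s>0$, $i=1,2$, imply
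$$p_t(x_1,x_2)\le\frac C{\varphi(\alpha t)}\exp\Big(-\theta\frac{d^2}t\Big)\qquad\text{for }t\ge d.$$
\item[\rm(b)] $\displaystyle\int_0^1\frac{s\,ds}{\varphi(s)}<\infty$.
\end{enumerate}
\end{thm}

\begin{remark}
If $f$ is $(A,\gamma)$-regular, then $f(\cdot\wedge t)$ is $N$-doubling, with $N$ determined by $\gamma$ and $Af(\gamma t)/f(t)$. So Theorem \ref{t:upper} applies to all regular functions, however fast they grow.
\end{remark}
\begin{remark}
In Theorem \ref{t:delta}(i), $C_*$ is independent of $\delta$ when $A=1$. It cannot be so when $A>\gamma^2$; see Remark \ref{r:A}. We do not decide the endpoint $\theta=\theta(a)$.
\end{remark}

Section 2 contains three cut-off estimates, two of which concern the resolvent. In Section 3 we iterate them along the sequence (\ref{e:rec}), and in Section 4 we deduce Theorem \ref{t:upper}. The graphs of Theorem \ref{t:lower} are built in Section 5. Section 6 estimates $D_N(f)$ and proves the remaining statements. In Sections 2--5, $C$ and $c$ denote positive absolute constants which may change from line to line.

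\section{Cut-off estimates and the integral maximum principle}
Write $\la v,w\ra=\sum_xv_x\overline{w_x}\nu_x$, with norm $\|\cdot\|$, and $\mathcal E(w)=\frac12\sum_{x,y}\mu_{xy}|w_x-w_y|^2$. Fix a vertex $o$ and a finite set $\Omega\ni o$. Let $H=-1_\Omega\mathscr L$, acting on functions that vanish off $\Omega$, and set
$$\xi=\nu_o^{-1/2}1_{\{o\}},\qquad u(s)=e^{-sH}\xi,\qquad v_z=(z+H)^{-1}\xi=\int_0^\infty e^{-zs}u(s)\,ds\quad(\re z>0).$$
Since $e^{-sH}$ is the semigroup of the walk killed on leaving $\Omega$, we have $u\ge0$ and
\begin{equation}\label{e:uu}
\la u(s),u(s')\ra\le\P_o(X_{s+s'}=o).
\end{equation}
Put $\rho=d_\nu(o,\cdot)$ and $\|w\|_r=\|w1_{\{\rho>r\}}\|$. Throughout the section $r\ge0$.

For real $\phi$, summation by parts gives
\begin{align}
\re\la Hw,\phi^2w\ra&=\mathcal E(\phi w)-\tfrac12\sum_{x,y}\mu_{xy}(\phi_x-\phi_y)^2\re(w_x\overline{w_y}),\label{e:re}\\
\im\la Hw,\phi^2w\ra&=\tfrac12\sum_{x,y}\mu_{xy}(\phi_x^2-\phi_y^2)\im(w_x\overline{w_y}).\label{e:im}
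\end{align}
Identities like (\ref{e:re}) underlie the Davies and Agmon estimates on graphs; see \cite{BHY,KP}. By (\ref{e:adapted}) and the Cauchy--Schwarz inequality,
\begin{equation}\label{e:schur}
\sum_{x,y}\mu_{xy}d_\nu(x,y)^2|v_x||w_y|\le\|v\|\,\|w\|.
\end{equation}
Each $\phi$ below vanishes on $\{\rho\le r+1\}$. Hence $\phi\xi=0$, and an edge with $\phi_x\ne\phi_y$ has both ends in $\{\rho>r\}$.

\begin{lemma}\label{l:jump}
If $\lambda>0$ and $\eps>0$, then $\|v_\lambda\|_{r+1+\eps}\le2\lambda^{-1}\eps^{-2}\|v_\lambda\|_r$.
\end{lemma}
\pf Let $\phi=\big(1\wedge\eps^{-1}(\rho-r-1)_+\big)^2$ and $w=v_\lambda\ge0$. Then $(\phi_x-\phi_y)^2\le2\eps^{-2}d_\nu(x,y)^2(\phi_x+\phi_y)$. Test $(\lambda+H)w=\xi$ against $\phi^2w$. By (\ref{e:re}) and (\ref{e:schur}),
$$\lambda\|\phi w\|^2\le2\eps^{-2}\sum_{x,y}\mu_{xy}d_\nu(x,y)^2\phi_xw_xw_y\le2\eps^{-2}\|\phi w\|\,\|w\|_r.$$
As $\phi=1$ on $\{\rho>r+1+\eps\}$, the lemma follows.\qed

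\begin{lemma}\label{l:invert}
For all $s\ge0$ we have $\|u(s)\|_{r+8}\le2e^s\|v_1\|_r$.
\end{lemma}
\pf Let $z=1+i\omega$, $w=v_z$ and $\phi=1\wedge(\rho-r-1)_+$. The real part of $z\|\phi w\|^2+\la Hw,\phi^2w\ra=0$ gives
$$\|\phi w\|^2+\mathcal E(\phi w)\le\tfrac12\|w\|_r^2.$$
Since $\phi_x\im(w_x\overline{w_y})=\im((\phi_xw_x-\phi_yw_y)\overline{w_y})$, the imaginary part gives
$$|\omega|\,\|\phi w\|^2\le\sum_{x,y}\mu_{xy}|\phi_x-\phi_y|\,|\phi_xw_x-\phi_yw_y|\,|w_y|\le(2\mathcal E(\phi w))^{1/2}\|w\|_r\le\|w\|_r^2.$$
So $\|w\|_{r+2}\le(2/|z|)^{1/2}\|w\|_r$. Using this four times, together with the pointwise bound $|v_z|\le v_1$, we get $\|v_z\|_{r+8}\le4(1+\omega^2)^{-1}\|v_1\|_r$. On $\{\rho>r+8\}$, Fourier inversion now yields $u(s)=\frac1{2\pi}\int_{\mathbb R}e^{zs}v_z\,d\omega$, and it remains to take norms.\qed

The last lemma is a form of the integral maximum principle, with Davies' exponential weight.

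\begin{lemma}\label{l:imp}
Suppose that $M>0$ and $\|u(s)\|_r\le M$ for all $s\ge0$. Then for all $a,s\ge0$,
$$\|e^{a(\rho-r-1)_+}u(s)\|_r\le Me^{1+s(\cosh a-1)}.$$
\end{lemma}
\pf Let $\Psi=e^{a(\rho-r-1)_+}$ and $\phi=\Psi-1$. We have $\cosh(ab)-1\le b^2(\cosh a-1)$ for $b\in[0,1]$, so
$$(\phi_x-\phi_y)^2\le2\Psi_x\Psi_yd_\nu(x,y)^2(\cosh a-1)\qquad\text{for }x\sim y.$$
By (\ref{e:re}) and (\ref{e:schur}), $\frac d{ds}\|\phi u\|^2\le2(\cosh a-1)\|\Psi u\|_r^2$. Put $Z=\|\phi u\|^2/M^2$. Then $\|\Psi u\|_r\le M(1+\sqrt Z)$, $Z(0)=0$ and $Z'\le2(\cosh a-1)(1+\sqrt Z)^2$. Integration gives
$$\log(1+\sqrt Z)+\frac1{1+\sqrt Z}\le1+s(\cosh a-1),$$
which implies the claim.\qed

\section{Doubling functions and integral estimates}
We keep the notation of Section 2, and assume that $\P_o(X_s=o)\le1/f(s)$ for an $N$-doubling function $f$. Write $D=D_N(f)$ and $M(r)=\sup_{s\ge0}\|u(s)\|_r$. Our aim is the following tail bound.

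\begin{prop}\label{p:tail}
For every $t>0$ we have $M\big(D+C(N+\sqrt{Nt})\big)\le f(t)^{-1/2}$.
\end{prop}

Two lemmas are needed. Set
$$h(s)=1/f(Ns),\qquad m_*=h(1)^{1/2},\qquad U(r)=\|v_1\|_r/N.$$
For $m\ge m_*$ define
$$\sigma(m)=\frac{4\Phi(m^2)^{1/2}}m=\Big(\int_0^12s\min\{1,h(s)/m^2\}\,ds\Big)^{1/2}.$$
Then $\sigma$ is non-increasing with values in $(0,1]$, and $\Phi(m^2)\ge h(1)/16$.

\begin{lemma}\label{l:step}
Let $m\ge m_*$, $E\ge1$, $r\ge0$ and $\eps>0$, and let $n\ge1$ be an integer. Then
\begin{gather}
\sigma(Em)\le6E^{-2/N}\sigma(m),\label{e:contract}\\
U(r+n(1+\eps))\le e^N\big(2\eps^{-2}\sigma(m)\big)^nU(r)+m\sigma(m).\label{e:step}
\end{gather}
\end{lemma}
\pf Let $j\ge0$ be an integer, and split the integral defining $\Phi(2^{jN}m^2)$ at $2^{-j}$. By doubling and $N\ge3$,
$$\Phi(2^{jN}m^2)\le2^{j(N-2)}\Phi(m^2)+\frac3{16}h(1)\sum_{i=1}^j2^{i(N-2)}\le7\cdot2^{j(N-2)}\Phi(m^2).$$
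Thus $\sigma(2^{jN/2}m)\le\sqrt7\,2^{-j}\sigma(m)$. The choice $j=\lfloor\frac2N\log_2E\rfloor$ gives (\ref{e:contract}).

Now write $\sigma=\sigma(m)$ and $W=\int_{N\sigma}^\infty e^{-s}u(s)\,ds$. Pointwise,
$$v_1\le e^Nv_{1/\sigma}+W\qquad\text{and}\qquad v_{1/\sigma}\le v_1.$$
Applying Lemma \ref{l:jump} $n$ times to $v_{1/\sigma}$ gives the first term of (\ref{e:step}). If $s\le1$ and $h(s)>m^2$, then $\sigma\ge s$ by the definition of $\sigma$. So $h\le m^2$ on $(\sigma,1]$, and (\ref{e:uu}) gives
$$\|W\|^2\le\int_{N\sigma}^\infty\frac{se^{-s}}{f(s)}\,ds\le N^2\int_\sigma^1sh(s)\,ds+h(1)\le(8N^2+16)\Phi(m^2)\le(Nm\sigma)^2.$$
This accounts for the second term.\qed

\begin{lemma}\label{l:resolvent}
We have $\|v_1\|_{D+CN}\le e^{CN}m_*$.
\end{lemma}
\pf Put $m_k=y_k^{1/2}$. For $k<D$ put $w_k=-\log\sigma(m_k)\ge0$. The $w_k$ are non-increasing, and
$$m_k\sigma(m_k)=4m_{k+1}.$$
Let $K$ be the number of $k<D$ with $w_k\ge N^2$. We first show that
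\begin{equation}\label{e:phase1}
U(K+C)\le5m_K.
\end{equation}
Since $U(0)\le1=m_0$, we may assume $K\ge1$. Set $r_0=0$, $E_0=1$ and, for $k<K$,
$$\eps_k=2^{k-K},\qquad r_{k+1}=r_k+1+\eps_k,\qquad E_{k+1}=72e^N\eps_k^{-2}E_k^{1-2/N}.$$
Suppose that $U(r_k)\le E_km_k$. Use (\ref{e:step}) with $n=1$ and $m=E_km_k$, and then (\ref{e:contract}), to get
$$U(r_{k+1})\le3e^N\eps_k^{-2}E_km_k\,\sigma(E_km_k)\le E_{k+1}m_{k+1}.$$
Hence $U(K+1)\le E_Km_K$, where
$$\log E_K=\sum_{j=1}^K(1-2/N)^{j-1}(N+\log72+j\log4)\le CN^2.$$
Apply (\ref{e:step}) once more, with $m=m_{K-1}$ and $\eps=1$:
$$U(K+1+2n)\le e^N(2e^{-N^2})^nE_Km_K+4m_K.$$
Taking for $n$ a large absolute constant proves (\ref{e:phase1}).

Divide the remaining indices into the blocks $\{k<D:(j-1)^2\le w_k<j^2\}$, $1\le j\le N$. Suppose that block $j$ is non-empty, say $\{k,\dots,l\}$, and has $n_j$ elements. By (\ref{e:contract}),
$$e^{-2j}\le\frac{\sigma(m_k)}{\sigma(m_l)}\le6\Big(\frac{m_l}{m_k}\Big)^{2/N}\le6\exp\Big(-\frac2N(n_j-1)\big((j-1)^2+1\big)\Big).$$
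So $n_j\le1+CN/j$.

Let $j\ge4$, and suppose that $U(r)\le5m_k$. We have $m_k\le(4e^{j^2})^{n_j}m_{l+1}$ and $2j^2\sigma(m_l)\le2j^2e^{-(j-1)^2}\le e^{-j^2/4}$. Thus (\ref{e:step}), with $m=m_l$, $\eps=1/j$ and $n=n_j+n'$, gives
$$U\big(r+(n_j+n')(1+1/j)\big)\le\Big(5e^N(8j^2e^{2j})^{n_j}e^{-n'j^2/4}+4\Big)m_{l+1}.$$
By the bound on $n_j$, the bracket is at most $5$ for some integer $n'\le C(1+N/j^2)$. Therefore
$$U\big(r+n_j+C(1+N/j^2)\big)\le5m_{l+1}.$$

Starting from (\ref{e:phase1}), apply this to the non-empty blocks with $j\ge4$, in decreasing order of $j$. We obtain $U(D+CN)\le5m_k$, where $k$ is the number of indices below $D$ with $w_\cdot\ge9$. The blocks with $j\le3$ contain at most $CN$ indices, so $m_k\le(4e^9)^{CN}m_D$. Finally, $m_D\le m_*$.\qed

\noindent{\bf Proof of Proposition \ref{p:tail}.} Use Lemmas \ref{l:invert} and \ref{l:resolvent} for $s\le N$, and (\ref{e:uu}) for $s\ge N$. This gives $M(D+CN)\le e^{C'N}f(N)^{-1/2}$ with an absolute constant $C'\ge1$. We claim that for $\tau\ge N$,
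\begin{equation}\label{e:dyadic}
M(r)\le e^{C'N}f(\tau)^{-1/2}\quad\text{implies}\quad M\big(r+1+(C'+2)\sqrt{N\tau}\big)\le f(\tau)^{-1/2}.
\end{equation}
Times $s\ge\tau$ are covered by (\ref{e:uu}). For $s\le\tau$, apply Lemma \ref{l:imp} with $a=\sqrt{N/\tau}\le1$, so that $s(\cosh a-1)\le N$. The weight is at least $e^{(C'+2)N}$ on the set in question, and (\ref{e:dyadic}) follows.

Since $f(\tau)^{-1/2}\le2^{N/2}f(2\tau)^{-1/2}$, we can use (\ref{e:dyadic}) for $\tau=N,2N,4N,\dots$, stopping at the first $\tau\ge t$. The increments of the radius add up to at most $C(N+\sqrt{Nt})$.\qed

\section{Proof of Theorem \ref{t:upper}}
Let $\Omega$ be a finite set containing $x_1,x_2$, and let $u_i,\rho_i$ correspond to $o=x_i$. If $C_0$ is large enough, Proposition \ref{p:tail} gives $\|u_i(s)\|_{R_i-1}\le f_i(t)^{-1/2}$ for all $s$. Fix $a\ge0$ and put $\Psi_i=e^{a(\rho_i-R_i)_+}$. By (\ref{e:uu}) and Lemma \ref{l:imp},
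$$\|\Psi_iu_i(t/2)\|\le\|u_i(t/2)\|+\|\Psi_iu_i(t/2)\|_{R_i-1}\le4e^{t(\cosh a-1)/2}f_i(t)^{-1/2}.$$
The triangle inequality gives $\Psi_1\Psi_2\ge e^{a(d-R_1-R_2)}$. Hence
$$\la u_1(t/2),u_2(t/2)\ra\le\frac{16}{\sqrt{f_1(t)f_2(t)}}\,e^{t(\cosh a-1)-a(d-R_1-R_2)}.$$
As $\Omega$ increases to $\VV$, the left side increases to $q_t(x_1,x_2)$. Taking the infimum over $a$ finishes the proof.\qed

\section{Extremal graphs and the proof of Theorem \ref{t:lower}}
The graph will consist of a path with an arm at each end. An arm is a chain of layers in which the walk is killed at a high rate, and each layer reproduces one step of (\ref{e:rec}). We first construct a finite symmetric matrix, and then realise it by a random walk. In this section $\la\cdot,\cdot\ra$ and $|\cdot|$ are the Euclidean inner product and norm.

Assume $t\ge576N$ and $0\le r\le t$. Let $g_1,g_2$ be $N$-doubling, with $g_i(0+)=0$ and $g_i(t)>1$. They will later be multiples of $f_1,f_2$. Put
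$$n=\lceil\sqrt t\,\rceil,\qquad L=\lceil r\rceil+4n\le2t.$$
Let $P=\{1,\dots,L\}$ be a path, and let $I_1,I_2$ consist of its first and last $n$ vertices. On $P$ set $Q=t^{-1}-\mathscr L_P$, where $\mathscr L_P$ generates the walk that crosses each edge at rate $1/2$.

We now describe arm $i$, omitting the index $i$. It has disjoint finite layers $S_0,\dots,S_{K-1}$. On each of them $Q$ is a diagonal matrix with distinct positive entries. Layer $k$ carries a number $b_k>0$ and a unit vector $\xi_k$ which is positive on $S_k$ and zero elsewhere. Put
$$\xi_K=n^{-1/2}1_I,\qquad\kappa_k=|Q^{-1}\xi_k|,\qquad\chi_k=Q^{-1}\xi_k/\kappa_k\quad(k<K).$$
Our matrix is
$$H=Q-B,\qquad B=\sum_{\text{both arms}}\ \sum_{k<K}b_k\big(\chi_k\xi_{k+1}^{\sf T}+\xi_{k+1}\chi_k^{\sf T}\big).$$
Write $D=D_N(g)$ and $\omega=g(t)^{-1/2}<1$. The layers are chosen according to the size of $D$.

\medskip
{\em Short arm: $D\le n$.} Take $K=1$ and $b_0=1/(3t)$. Let $S_0$ have two points, with $Q={\rm diag}(1/t,\Lambda)$ and $\xi_0=(\omega,\sqrt{1-\omega^2})$. Here $\Lambda\ge1/\omega$ is so large that $e^{-\Lambda s/2}\le\omega$ whenever $g(s)>1$.

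\medskip
{\em Long arm: $D>n$.} Take $K=D-n$. Let $y_k=m_k^2$ be the sequence (\ref{e:rec}) for $g$. Put $h_0=0$ and $h_j=1/g(2^{-j}N)$ for $j\ge1$, so that $h_j\to\infty$. Let $w_{kj}$ be the length of $(h_j,h_{j+1}]\cap(y_{k+1},y_k]$, and set
$$S_k=\{(k,j):j\ge0,\ w_{kj}>0\},\qquad Q=2^j\text{ at }(k,j),\qquad\xi_k(k,j)=\Big(\frac{w_{kj}}{y_k-y_{k+1}}\Big)^{1/2}.$$
Summing by parts and comparing with (\ref{e:rec}), we find
$$y_{k+1}+\sum_j4^{-j}w_{kj}\ge\sum_{j\ge0}(4^{-j}-4^{-j-1})\min\{y_k,h_{j+1}\}\ge16y_{k+1}.$$
So $\kappa_k\ge3m_{k+1}/m_k$. Define $b_k$ by
\begin{equation}\label{e:transfer}
b_k\kappa_k=m_{k+1}/m_k\quad(k<K-1),\qquad b_{K-1}\kappa_{K-1}=\omega/m_{K-1}.
\end{equation}
We have $m_K\ge4^{n-1}m_{D-1}\ge t\omega$. Hence, for both kinds of arm,
\begin{equation}\label{e:b}
b_k\le1/3,\qquad b_{K-1}\le1/(3t).
\end{equation}
A long arm has two further properties.
\begin{enumerate}
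\item[(P1)] If $(k,j)$ and $(k+1,j')$ are vertices, then $j'\le j$.
\item[(P2)] Each $j$ occurs in at most $N$ layers.
\end{enumerate}
The first is clear. For the second, suppose that $j$ occurs in layers $k<l$. Then $y_l>1/g(2^{-j}N)$, where for $j=0$ we use $l<D$. So $16^{l-k-1}y_l\le y_{k+1}<h_{j+1}\le2^Ny_l$, and $l-k+1<N/4+2\le N$.

\medskip
The first lemma uses the classical reduction of a symmetric matrix to Jacobi form.

\begin{lemma}\label{l:markov}
After an orthogonal change of coordinates within each of the two layers $S_0$, the vector $\xi_0$ of arm $i$ is the indicator of a vertex $x_i$, the entries of $B$ are non-negative, and the off-diagonal entries of $Q$ are non-positive. In these coordinates there is a positive vector $\psi$ such that, pointwise,
$$H\psi\ge0,\qquad B\psi\le\tfrac23\psi\ \text{ on the arms},\qquad B\psi\le\tfrac2{3t}\psi\ \text{ on }P.$$
In particular, $H$ is positive semidefinite.
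\end{lemma}
\pf The vector $\xi_0$ is cyclic for $Q$ on $S_0$. Orthonormalising $\xi_0,-Q\xi_0,Q^2\xi_0,\dots$ gives a basis in which this block of $Q$ is tridiagonal, with negative entries next to the diagonal. Its inverse $\int_0^\infty e^{-sQ}ds$ then has positive entries, so $\chi_0>0$ on $S_0$.

Let $\psi=n^{-1/2}$ on $P$, and $\psi=\xi_k+\chi_k$ on $S_k$ for $k\ge1$. On $S_0$ let $\psi=\chi_0+\beta Q^{-1}\chi_0$, where $\beta=1$ for a long arm and $\beta=1/t$ for a short one. All the products $\la\xi_k,\psi\ra$ and $\la\chi_k,\psi\ra$ are at most $2$, so (\ref{e:b}) gives the bounds on $B\psi$. Also $Q\psi=\psi/t$ on $P$, and $Q\psi\ge\psi$ on $S_k$ for $k\ge1$. On $S_0$,
$$Q\psi=\xi_0/\kappa_0+\beta\chi_0\ge2b_0\chi_0\ge B\psi.$$
Thus $H\psi\ge0$. The matrix $(-H_{xy}\psi_y/\psi_x)$ is therefore a sub-Markov generator, which gives the last assertion.\qed

The next two lemmas do not depend on the coordinates, and we prove them in the original ones.

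\begin{lemma}\label{l:ondiag}
There is an absolute constant $C_2>0$ such that, for each arm and all $s>0$,
$$\la\xi_0,e^{-sH}\xi_0\ra\le e^{C_2N}/g(s\wedge t).$$
\end{lemma}
\pf For a short arm, let $z$ be the indicator of the second point of $S_0$. Then $Hz=\Lambda z-Bz$ and $|Bz|\le1$, so Duhamel's formula gives $|e^{-sH/2}z|\le e^{-\Lambda s/2}+1/\Lambda$. If $g(s)>1$, it follows that $|e^{-sH/2}\xi_0|^2\le9\omega^2$. If $g(s)\le1$, the claim is trivial.

Consider a long arm, and let $E_\lambda$ be the spectral projection of $H$ for $[0,\lambda]$. Fix an integer $J\ge0$ and put $\lambda=2^{J-3}$. Let $F$ be the set of vertices $(k,j)$ of this arm with $j\ge J$. The restriction $H_F$ of $H$ to $F$ satisfies $H_F\ge2^J-\frac23>2\lambda$, and $H_F^{-1}$ has non-negative entries. Set
$$v=(H_F-2\lambda)^{-1}1_F\xi_0=\sum_{l\ge0}(2\lambda)^lH_F^{-l-1}1_F\xi_0.$$
Every $z$ supported in $F$ satisfies $z=HH_F^{-1}z+1_{F^c}BH_F^{-1}z$. Iterating this identity gives
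$$E_\lambda1_F\xi_0=\sum_{l\ge0}H^lE_\lambda1_{F^c}BH_F^{-l-1}1_F\xi_0.$$
Here $\|H^lE_\lambda\|\le\lambda^l$, and $0\le H_F^{-l-1}1_F\xi_0\le(2\lambda)^{-l}v$ pointwise. Therefore
\begin{equation}\label{e:proj}
|E_\lambda\xi_0|\le|1_{F^c}\xi_0|+2|1_{F^c}Bv|\le3|1_{F^c}(\xi_0+Bv)|.
\end{equation}

Put $a_k=|v1_{S_k}|$ for $k<K$, and $a_K=0$. By the definition of $B$,
$$\xi_0+Bv=\sum_{k\le K}c_k\xi_k+\sum_{k<K}c_k'\chi_k,$$
where $c_0=1$, $0\le c_{k+1}\le b_ka_k$ and $0\le c_k'\le a_{k+1}/3$. The equation for $v$ reads
$$v=(Q-2\lambda)^{-1}(c_k\xi_k+c_k'\chi_k)\qquad\text{on }F\cap S_k.$$
Let $\beta_k=\max\{2^{J-j}:(k,j)\in F\}$, with $\max\emptyset=0$. Then $\beta_k\le1$, and $\sum_k\beta_k\le2N$ by (P2). On $F\cap S_k$ we have
$$(Q-2\lambda)^{-1}\le(1+\beta_k/3)Q^{-1}\le\tfrac43\beta_k.$$
This first gives $a_k\le\frac49(a_{k-1}+a_{k+1})$ for $1\le k<K$. By backward induction, $a_{k+1}\le a_k$ for all $k<K$. It then gives
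$$a_k\le(1+\beta_k)\kappa_kc_k+\tfrac49\beta_ka_k,$$
so that $c_{k+1}\le e^{2\beta_k}b_k\kappa_kc_k$. By (\ref{e:transfer}), $c_k\le e^{4N}m_k$ for $k<K$, and $c_K\le e^{4N}\omega$.

If $S_k$ meets $F^c$, then $c_k'=0$ by (P1). Hence
$$|1_{F^c}(\xi_0+Bv)|^2=c_K^2+\sum_{k<K}\sum_{j<J}\frac{c_k^2w_{kj}}{y_k-y_{k+1}}\le2e^{8N}(\omega^2+h_J).$$
Recall that $h_0=0$. By (\ref{e:proj}), monotonicity in $\lambda$ and doubling, we conclude that
$$|E_\lambda\xi_0|^2\le e^{CN}\Big(\frac1{g(t)}+\frac1{g(N/\lambda)}\Big)\qquad\text{for every }\lambda>0.$$
Insert this into $\la\xi_0,e^{-sH}\xi_0\ra=\int_0^\infty e^{-x}|E_{x/s}\xi_0|^2dx$. The lemma follows, because $g(s)/g(Ns/x)\le1+(2x/N)^N$ and $\int_0^\infty e^{-x}(2x/N)^Ndx\le2^N$.\qed

\begin{lemma}\label{l:offdiag}
With superscripts indicating the arm,
$$\la\xi_0^{(1)},e^{-tH}\xi_0^{(2)}\ra\ge\frac{\exp\big(-\zeta(t,L)-C(1+L\sqrt{N/t})\big)}{\sqrt{g_1(t)g_2(t)}}.$$
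\end{lemma}
\pf Expand $e^{-t(Q-B)}$ in its Dyson series, and expand $B$ into its rank one summands. All terms are non-negative. Keep only the term that runs once along the first arm, across $P$, and along the second arm. It equals $(G_1*\pi*G_2)(t)$. Here $G_i$ is the convolution of the functions $b_k\la\xi_k,e^{-sQ}\chi_k\ra$, $k<K$, of arm $i$, and
$$\pi(s)=n^{-1}\la1_{I_1},e^{-sQ}1_{I_2}\ra.$$

Put $T=t/(4+L/\sqrt{Nt})$, so that $4N\le\sqrt{Nt}/6\le T\le t/4$. For a long arm, $G$ has total mass $\prod_kb_k\kappa_k=\omega$. The probability density $G/\omega$ has mean $\sum_k\la\chi_k,Q^{-1}\chi_k\ra\le2N$, by (P2). So $\int_0^TG\ge\omega/2$. For a short arm, $\kappa_0\le\sqrt2\,\omega t$, and hence $G(s)\ge b_0\omega^2te^{-s/t}/\kappa_0\ge\omega/(6t)$ on $[0,T]$. In both cases
\begin{equation}\label{e:mass}
\int_0^TG_i\ge\frac T{6t}\,g_i(t)^{-1/2}.
\end{equation}

Let $Z$ be the simple random walk on $\mathbb Z$ with total jump rate one, started at $0$. Pang \cite[Theorem 3.5]{Pa} proved that
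$$\P(Z_s=k)\ge c(s\vee k)^{-1/2}e^{-\zeta(s,k)}\qquad\text{for }k\ge1,\ s>0;$$
the bound is stated in this form in \cite[Section 5]{BHY}. The walk on $P$ is obtained from the walk on $\mathbb Z$ by folding, so its transition probabilities are at least as large. Thus $\pi(s)\ge ce^{-\zeta(s,L)}$ on $[t/2,t]$. Since $|\partial_s\zeta(s,L)|\le L^2/(2s^2)$, we get
$$\pi(s)\ge c\exp\big(-\zeta(t,L)-4L\sqrt{N/t}\big)\qquad\text{for }t-2T\le s\le t.$$
Combine this with (\ref{e:mass}) and $T/t\ge\exp(-4-L\sqrt{N/t})$.\qed

\noindent{\bf Proof of Theorem \ref{t:lower}.} Carry out the construction with $g_i=2e^{C_2N}f_i$. The numbers $Y_k=y_kf(N)$ associated with a function $f$ satisfy
\begin{equation}\label{e:Y}
Y_0=f(N),\qquad Y_{k+1}=\frac18\int_0^1s\min\Big\{Y_k,\frac{f(N)}{f(Ns)}\Big\}\,ds,
\end{equation}
and $D_N(f)$ is the first $k$ with $Y_k\le1$. Multiplying $f$ by a constant changes only the starting point of this monotone recursion. Hence $D_N(g_i)\ge D_N(f_i)$.

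{\em The weights.} We make a ground state transform in the coordinates of Lemma \ref{l:markov}. Put $\eps'=\eps+2N/t$ and
$$\nu_x=\psi_x^2,\qquad\mu_{xy}=-H_{xy}\psi_x\psi_y\quad(x\ne y),\qquad k_x=\psi_x\big((H+\eps')\psi\big)_x>0.$$
This defines a finite connected weighted graph $\Gamma_0$. For the walk on $\Gamma_0$ killed at rate $k_x/\nu_x$, the kernel $q_s$ is the matrix $e^{-s(H+\eps')}$. For $s\ge t$ we have $g_i(s)/g_i(t)\le(2s/t)^N\le e^{Ns/t}$. So, by Lemma \ref{l:ondiag}, the killed walk has return probability at $x_i$ at most $e^{-\eps s}/(2f_i(s))$ for all $s>0$.

{\em Removal of the killing.} Attach to each $x\in\Gamma_0$ a ray $x^1,x^2,\dots$ with
$$\mu_{xx^1}=k_x,\qquad\mu_{x^lx^{l+1}}=4^l\Theta,\qquad\nu_{x^l}=4^l,$$
where $\Theta$ is large. The walk $X$ on the resulting graph, killed when it enters a ray, is the previous killed walk. From $x^1$ it ever returns to $x$ with probability $k_x/(k_x+3\Theta)$. So its transition probabilities within $\Gamma_0$ dominate those of the killed walk, and converge to them uniformly in time as $\Theta\to\infty$.

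Decompose the bounded operator $-\mathscr L$ on $\ell^2(\nu)$ according to $\Gamma_0$ and the rays. The first diagonal block is at least $\eps'$, and the off-diagonal blocks do not depend on $\Theta$. The second diagonal block is at least $\Theta/4$, since the triangle inequality gives $\sum_l4^l|w_l-w_{l+1}|^2\ge\frac14\sum_l4^l|w_l|^2$ when the last sum is finite. Hence $-\mathscr L\ge\eps+N/t$ for large $\Theta$.

As $f_i$ grows at most polynomially, this gives $\P_{x_i}(X_s=x_i)\le e^{-\eps s}/f_i(s)$ for $s\ge s_0$, with $s_0$ independent of $\Theta$. For large $\Theta$, uniform convergence gives the same bound on $(0,s_0]$.

{\em The metric.} Call an edge long if it comes from $B$, or if it is an edge of $P$ that lies inside neither $I_1$ nor $I_2$. By Lemma \ref{l:markov}, the total jump rate along long edges is at most $1$ at every vertex. Every path from $x_1$ to $x_2$ uses at least
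$$n_*=K_1+K_2+L-2n+1\ge D_N(f_1)+D_N(f_2)+r+1>d$$
long edges. Give these edges the length $d/n_*<1$. Give the other edges positive lengths so small that the path metric satisfies (\ref{e:adapted}). The distance from $x_1$ to $x_2$ is then at least $d$, and we scale the metric down to make it equal to $d$.

{\em Conclusion.} Lemma \ref{l:offdiag} yields
$$\sqrt{f_1(t)f_2(t)}\,q_t(x_1,x_2)\ge\exp\big(-\eps t-\zeta(t,L)-C(N+L\sqrt{N/t})\big).$$
We have $\partial_r\zeta(t,r)=\arsinh(r/t)$, and $\arsinh x\ge x/2$ on $[0,3]$. By convexity,
$$\zeta\big(t,L+(2C+1)\sqrt{Nt}\big)-\zeta(t,L)\ge2C\sqrt{Nt}\,\arsinh\frac{L+\sqrt{Nt}}t\ge C(N+L\sqrt{N/t}).$$
Since $L\le r+5\sqrt t$, the required lower bound follows. If $f_1=f_2$, take the two arms to be identical.\qed

\section{Regular functions and the growth condition}
{\bf Proof of Example \ref{x:power}.} In (\ref{e:Y}) we have $Y_0=N^n/\nu_x$ and $f(N)/f(Ns)=s^{-n}$. Since $Y_{k+1}\le Y_k/16$, only $O(1)$ steps remain once $Y_k=O(1)$. If $n<2$, then $Y_1=O(1)$.

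Let $Y_k\ge1$. If $n=2$, then $Y_{k+1}=(1+\log Y_k)/16$. For large $Y_k$ this gives $Y_{k+1}\le\log Y_k$ and $32Y_{k+1}\ge\log(32Y_k)$, so there are $\log^*Y_0+O(1)$ steps. If $n>2$, then
\begin{equation}\label{e:power}
\tfrac1{16}Y_k^{1-2/n}\le Y_{k+1}\le\tfrac18\big(\tfrac12+\tfrac1{n-2}\big)Y_k^{1-2/n}.
\end{equation}
So $\log Y_k=(1-2/n)^k\log Y_0+O(1)$ for $k\le D_N(f)$, which gives the last case.\qed

From now on $\ell=\log\log\delta$, where $\delta\ge e$.

\begin{lemma}\label{l:D}
Let $g$ be $N$-doubling and $0\le n\le N$. Suppose that $g(s)\le Ae^{\delta s}$ for all $s$, and that $g(s')\le2^N(s'/s)^ng(s)$ for $s\le s'$. Then, with an absolute constant $C$,
$$D_N(g)\le\tfrac12n\ell+C(N+\log A).$$
\end{lemma}
\pf Put $h(s)=1/g(Ns)$, so that $h(s)\le2^Nh(1)s^{-n}$ on $(0,1]$. If $n\le1.9$, then $y_1\le2^{N+1}h(1)$, and so $D_N(g)\le CN$.

Otherwise put $n'=n\vee3$, and define $z_k>0$ by $y_k=2^Nh(1)z_k^{n'}$. Since $\int_0^\infty s\min\{z^{n'},s^{-n'}\}\,ds\le\frac32z^{n'-2}$, we have $z_{k+1}\le z_k^{1-2/n'}$. Moreover,
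$$1\le Ae^Nh(1/\delta)\le Ae^N2^Nh(1)\delta^{n'}.$$
Hence $\log z_0\le\log\delta+b\le e^{\ell+b}$, where $b=(N+\log A)/n'$. Now $\log\frac{n'}{n'-2}\ge2/n$; for $n<3$ this is because $\log3>2/1.9$. So $z_k\le e$ for $k=\lceil n(\ell+b)/2\rceil$. Then $y_k\le(2e)^Nh(1)$, and at most $N$ further steps are needed.\qed

\noindent{\bf Proof of Theorem \ref{t:delta}.} Constants may now depend on $A,\gamma,a,\theta,\eta$. Put $v=d/t\le1$ and $\eps=(\theta(a)-\theta)/4$. We apply Theorem \ref{t:upper} to doubling minorants $g_i\le f_i$. Using $av$ in the definition of $\zeta$ gives
$$\zeta(t,d-R_1-R_2)\ge\theta(a)d^2/t-av(R_1+R_2).$$
Also $C_0v\sqrt{N_it}\le\eps d^2/t+CN_i$. Therefore
\begin{equation}\label{e:G}
q_t(x_1,x_2)\le16\sqrt{V_1V_2}\,e^{-\theta d^2/t},\qquad V_i=\frac{\exp\big(2avD_{N_i}(g_i)+CN_i-2\eps d^2/t\big)}{g_i(t)}.
\end{equation}
It remains to bound $f_i(\alpha t)V_i$, and we omit the index $i$.

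Let $\alpha\le1/\gamma$ and $\tau=\alpha t$. Define $m\ge0$ and $g$ by
\begin{equation}\label{e:minorant}
\gamma^m=\inf_{s\ge\tau}\frac{f(\gamma s)}{f(s)},\qquad g(s)=f(s\wedge\tau)\Big(1\vee\frac s{\gamma\tau}\Big)^m.
\end{equation}
Then $g\le f$ and $g(t)=(\gamma\alpha)^{-m}f(\alpha t)$. Put $n=m+p$. Regularity gives $f(\gamma s)\le\gamma^nf(s)$ for $s<\tau$, and hence
\begin{equation}\label{e:index}
g(s')\le(\gamma s'/s)^ng(s)\qquad\text{for }s\le s'.
\end{equation}
So Lemma \ref{l:D} applies with $N=3+\lceil n\log_2(2\gamma)\rceil\le C(m+1)$. It gives
\begin{equation}\label{e:V}
f(\alpha t)V\le(\gamma\alpha)^m(\log\delta)^{av(m+p)}e^{C(m+1)}.
\end{equation}
The choice $\alpha=\gamma^{-1}e^{-C}(\log\delta)^{-av}$ proves (i).

For (ii), take $\alpha=c\delta^{-\eta}$. If $m\ge1$, the right side of (\ref{e:V}) is at most $(\gamma\alpha e^{2C}(\log\delta)^{1+p})^m$, which is at most $1$ for small $c$. If $m<1$, use $g=f(\cdot\wedge\tau)$ instead. It satisfies (\ref{e:index}) with the same $n$, and now $n,N\le C$ and $g(t)=f(\alpha t)$. By (\ref{e:G}) it suffices to show that $D_N(g)\le C(1+\sqrt t)$.

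If $\ell\le\sqrt t$, this follows from Lemma \ref{l:D}. Otherwise $\tau\le c\delta^{-\eta}\ell^2\le\delta^{-\eta/2}$ for small $c$. As $g$ is constant on $[\tau,\infty)$, we get $16y_{k+1}\le\delta^{-\eta}y_k+1/g(N)$. Hence $y_k\le\delta^{-k\eta}+1/(15g(N))$. Since $g(N)\le(\gamma N\delta)^ng(1/\delta)\le C\delta^n$, it follows that $D_N(g)\le C$. This proves (ii).

We turn to the converse statements. Let $\delta\to\infty$, $N=\lceil\ell\rceil$ and $f_1(s)=f_2(s)=f(s)=(\delta s/N)^N$. This function is $N$-doubling, $(1,\gamma)$-regular and at most $e^{\delta s}$. Here $Y_0=\delta^N$, and (\ref{e:power}) gives $\log(4^NY_{k+1})\ge(1-2/N)\log(4^NY_k)$ for $k<D_N(f)$. Thus $(1-2/N)^{D_N(f)}\log\delta\le\log4$, and so
$$2D_N(f)\ge d_0:=(N-2)(\ell-1).$$
If $d\ge d_0$ and $t\ge d$, Theorem \ref{t:lower} and the bound $\partial_r\zeta\le r/t$ give a graph satisfying (\ref{e:diag}) with
\begin{equation}\label{e:bad}
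\log\big(f(t)q_t(x_1,x_2)\big)\ge-\zeta(t,d-d_0)-C\big(N+(d-d_0)\sqrt{N/t}\big).
\end{equation}

Suppose that $\theta>\theta(a)$. The inequality $\theta-\zeta(1,w)>a(1-w)$ holds at $w=\sinh a\le1$, and hence for some $w\in[0,1)$. Take $t=d=d_0/(1-w)$. The right side of (\ref{e:bad}) is $-t\zeta(1,w)-o(t)$. Assertion (i) would bound the left side by
$$aN\ell-\theta t+O(N)=(a(1-w)-\theta)t+o(t),$$
which is a contradiction.

Finally, suppose that the inequality in (\ref{e:gauss}) holds for $t\ge\lambda(\delta)d$, where $\lambda(\delta)\ge1$ and $C_*,\alpha,\theta$ are independent of $\delta$. Take $d=d_0$ and $t=\lambda(\delta)d_0$. Then (\ref{e:bad}) forces $\theta d_0/\lambda(\delta)=O(N)$. So $\lambda(\delta)\ge c\ell$ for large $\delta$.\qed

\begin{remark}\label{r:A}
Let $A>\gamma^2$, so that $p>2$. Put $s_0=(\log\delta)^{-2}$, $f(s)=(\delta(s\wedge s_0)/p)^p$ and $N=\lceil p\rceil$. Then $f$ is $(A,\gamma)$-regular and satisfies (\ref{e:growth}). By (\ref{e:Y}), $Y_{k+1}\ge(s_0/4N)^2Y_k^{1-2/p}$ while $Y_k\ge1$, so $D_N(f)\to\infty$ as $\delta\to\infty$. Fix $t=d\ge C_1N$, and take $\alpha$ from Theorem \ref{t:delta}(i). For large $\delta$ we have $f(\alpha t)=f(t)$, and Theorem \ref{t:lower} gives $q_t(x_1,x_2)\ge c/f(\alpha t)$ with $c$ independent of $t$. So $C_*$ cannot be independent of $\delta$.
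\end{remark}

\noindent{\bf Proof of Theorem \ref{t:test}.} Assume (b). Fix any $a$ and $\theta<\theta(a)$, and let constants depend also on $\varphi$. Apply (\ref{e:G}) to $f_i=\varphi/\nu_{x_i}$, with the minorants (\ref{e:minorant}) and the same choice of $N$. If $\alpha t\ge1$, then $g=f$ on $(0,1]$, and so
$$y_1\le\frac1{8N^2}\int_0^N\frac{s\,ds}{g(s)}\le\frac C{f(1)},\qquad g(N)\le f(N)\le e^{CN}f(1).$$
Hence $D_N(g)\le CN$ and $f(\alpha t)V\le(\gamma\alpha)^me^{C(m+1)}$, where $C$ does not depend on $\alpha$. Take $\alpha=\gamma^{-1}e^{-C}$ and divide (\ref{e:G}) by $(\nu_{x_1}\nu_{x_2})^{1/2}$. This gives (a) for $t\ge1/\alpha$. For $d\le t<1/\alpha$ we have $d^2/t\le1/\alpha$, and the bound $p_t(x_1,x_2)\le1/\varphi(t)$ suffices.

Now suppose that (a) holds and that the integral in (b) diverges. Then $\varphi(0+)=0$. By regularity, $f=M\varphi(\cdot\wedge1)$ is $N$-doubling for some $N$ independent of $M>0$. The map $Y_k\mapsto Y_{k+1}$ in (\ref{e:Y}) does not depend on $M$, and it tends to infinity at infinity by monotone convergence. Therefore $D_N(f)\to\infty$ as $M\to\infty$.

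Put $\eps=\theta/2$ and $K=\sup_se^{-\eps s}\varphi(s)/\varphi(s\wedge1)<\infty$. Given $t=d\ge C_1N$, choose $M$ so that $D_N(f)\ge d$ and $f(t)\ge1$. Theorem \ref{t:lower} provides a graph with $\nu_{x_1}=\nu_{x_2}$,
$$\P_{x_i}(X_s=x_i)\le\frac K{M\varphi(s)}\ \text{ for all }s>0,\qquad q_t(x_1,x_2)\ge\frac{ce^{-\theta t/2}}M,$$
where $c$ depends on neither $t$ nor $M$. Multiply $\mu$ and $\nu$ by a common constant so that $\nu_{x_i}=K/M$. This affects neither the walk nor (\ref{e:adapted}). Then $p_s(x_i,x_i)\le1/\varphi(s)$ for all $s$, while $p_t(x_1,x_2)\ge cK^{-1}e^{-\theta t/2}$. For large $t$ this contradicts (a).\qed

\end{document}
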